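\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\diff}{diff}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Exact Thresholds and an Exact Order of Growth in the\\ Local Properties Problem for Difference Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(n,k,\ell)$ be the least number of positive differences in a set of $n$ reals in which every $k$ elements span at least $\ell$ differences. We prove two results for large fixed $k$. First, for each $\frac32<c\le2$, the least $\ell$ with $g(n,k,\ell)=\Omega(n^c)$ is exactly $\frac{k^2}{4}+1$ for even $k$ and $\frac{(k+1)^2}{4}$ for odd $k$. This was previously known only for even $k$ and $c>2-2^{-29}$. Second, $g(n,k,ak^2)=\Theta(n^{4/3})$ for each $\frac3{16}<a<\frac14$. The constructions use a paraboloid and a generic hypersurface over a finite field.
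\end{abstract}

\section{Introduction}

\subsection{History of local properties problems}

A local properties problem asks how much variety a large object must have if all of its small parts have a prescribed amount. The original example, due to Erd\H{o}s and Shelah, asks how many colors are needed on the edges of $K_n$ if every $K_k$ must receive at least $\ell$ colors. Erd\H{o}s and Gy\'arf\'as \cite{EG} found the values of $\ell$ at which the answer becomes linear and quadratic in $n$, and Conlon, Fox, Lee, and Sudakov \cite{CFLS} found the value at which it becomes polynomial. We consider the arithmetic version, which first appeared in \cite{PS}.

\subsection{The problem for difference sets}

For a finite set $A$ of reals, write $A-A$ for its set of \emph{positive} differences. Let $g(n,k,\ell)$ be the minimum of $\abs{A-A}$ over all $n$-element sets $A$ whose $k$-element subsets $B$ all satisfy $\abs{B-B}\ge\ell$. This is nondecreasing in $\ell$. Asymptotic statements about $g$ refer to $n\to\infty$ with $k$ and $\ell$ fixed. For $1<c\le2$, the \emph{threshold for $\Omega(n^c)$} is the least integer $\ell$ with $g(n,k,\ell)=\Omega(n^c)$. Throughout, we put
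\[
q(k)=\begin{cases}k^2/4+1&\text{if $k$ is even,}\\ (k+1)^2/4&\text{if $k$ is odd.}\end{cases}
\]

\subsection{Previous bounds}

Following work of Fish, Pohoata, and Sheffer \cite{FPS}, Fish, Lund, and Sheffer \cite{FLS}, and Li \cite{Li}, Das \cite{Das1} proved a family of lower bounds. We need two of them:
\begin{align}
g(n,k,q(k))&=\Omega(n^2),\label{eq:low2}\\
g\Bigl(n,k,\frac{3k^2}{16}+4k+2\Bigr)&=\Omega(n^{4/3}).\label{eq:low43}
\end{align}
The main upper bound in \cite{Das1} comes from a random construction. It states that for $1<c\le2$,
\begin{equation}\label{eq:das}
g\Bigl(n,k,\Bigl\lceil\frac{(c-1)(k-1)}{c}\Bigr\rceil^2\Bigr)=o(n^c).
\end{equation}
It follows that for even $k$ the threshold for $\Omega(n^2)$ is $q(k)$. For odd $k$, Das placed this threshold between $q(k)-3$ and $q(k)$. In \cite{Das2} she strengthened these upper bounds to $g(n,k,\ell)=O(n^{2-2^{-29}})$ for $\ell=q(k)-1$ and $k$ even, and obtained a similar fixed power saving for $\ell=q(k)-4$ and $k$ odd.

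For smaller $\ell$ the bounds are far apart. If $\ell=ak^2$ with $\frac3{16}<a<\frac14$, then \eqref{eq:low43} gives the exponent $\frac43$, whereas \eqref{eq:das} gives about $1/(1-\sqrt a)$, which is between $1.76$ and $2$.

\subsection{Our results}

We begin with three consequences of our theorems. The first gives the threshold exactly for half of the range of exponents.

\begin{corollary}\label{cor:threshold}
There is an absolute constant $C$ such that for all $\frac32<c\le2$ and $k\ge C(c-\frac32)^{-3}$, the threshold for $\Omega(n^c)$ is exactly $q(k)$.
\end{corollary}

The second determines $g$ up to a constant factor on a long interval of values of $\ell$.

\begin{corollary}\label{cor:order}
If $k$ is sufficiently large and $\frac{3k^2}{16}+4k+2\le\ell\le\frac{k^2}{4}-k^{2-10^{-6}}$, then
\[g(n,k,\ell)=\Theta(n^{4/3}).\]
\end{corollary}

Let $S_k$ be the set of values of $\liminf_{n\to\infty}\log_n g(n,k,\ell)$ for $0\le\ell\le\binom k2$. Das \cite{Das1} observed that no element of $S_k$ other than $1$ and $2$ was known.

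\begin{corollary}\label{cor:Sk}
If $k$ is sufficiently large, then $S_k$ contains $\frac43$ and has no element strictly between $\frac32+200k^{-1/3}$ and $2$.
\end{corollary}

These follow from \eqref{eq:low2}, \eqref{eq:low43}, and two new upper bounds. We have not optimized the constants.

\begin{theorem}\label{thm:32}
For all sufficiently large $k$, we have $g(n,k,q(k)-1)=O\bigl(n^{3/2+200k^{-1/3}}\bigr)$.
\end{theorem}

\begin{theorem}\label{thm:43}
For all sufficiently large $k$, we have $g\bigl(n,k,\frac{k^2}{4}-k^{2-10^{-6}}\bigr)=O(n^{4/3})$.
\end{theorem}

Between the two values of $\ell$ in these theorems we do not determine the exponent; see Remark \ref{rmk:open}. Also, Theorem \ref{thm:43} contradicts one case of a lower bound stated in \cite{FPS}, and we identify the error in Remark \ref{rmk:fps}.

Several ideas come from earlier work. Our light sets are a variant of the light configurations of \cite{Das1}, and the plan of reducing to sets that are mostly symmetric about a point is taken from \cite{Das2}. Surfaces over finite fields were used to avoid cubes in \cite{KKM,CT}, and Tao \cite{Tao} used a finite field parabola with random thinning in a local problem on distances. The use of a generic polynomial follows the random algebraic method \cite{BBK,Buk}. The difficulty in our setting is that the degree must be much smaller than $k$, so the usual $k$-wise independence is not available.

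Sections \ref{sec:32} and \ref{sec:43} contain the proofs of Theorems \ref{thm:32} and \ref{thm:43}, and Section \ref{sec:disc} deduces the corollaries.

\section{Proof of Theorem \ref{thm:32}: Just below the quadratic threshold}\label{sec:32}

We take a random subset of a paraboloid. The random choice ensures that most repeated differences in a $k$-element subset come from a few translations and reflections. The geometry of the paraboloid then lets us count these exactly.

\subsection{Setup}\label{subsec:setup}

The definitions in this subsection are used in both proofs. We work in a vector space over a field of characteristic other than $2$. The \emph{difference} of a pair $\{x,y\}$ of distinct points is $\pm(x-y)$, and $\diff(B)$ is the number of distinct differences in a finite set $B$.

\begin{lemma}\label{lem:lift}
Let $p$ be an odd prime. If $A\subseteq\FF_p^j$ has at least $n$ elements and every $k$-element subset $B\subseteq A$ has $\diff(B)\ge\ell$, then $g(n,k,\ell)\le(2p)^j$.
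\end{lemma}

\begin{proof}
Represent coordinates by $0,\dots,p-1$, and map $x$ to the integer $\iota(x)=\sum_i x_i(2p)^{i-1}<(2p)^j$. Adding two such integers in base $2p$ involves no carries, so $\iota(x)+\iota(y')=\iota(x')+\iota(y)$ implies $x+y'=x'+y$. Hence $\iota(B)$ has at least $\diff(B)$ positive differences.
\end{proof}

\subsubsection{Parallelograms and motions}

A \emph{parallelogram} is a set of four distinct points $x,y,x',y'$ with $x-y=x'-y'$. Two distinct pairs have the same difference only if they are opposite sides of a parallelogram or the two short pairs of a $3$-term arithmetic progression.

A \emph{motion} is a translation $z\mapsto z+h$ or a reflection $z\mapsto\sigma-z$. The motions form a group. The motions \emph{of} the parallelogram above are the translations by $\pm(x-y)$ and $\pm(x-x')$ and the reflection $z\mapsto x+y'-z$. For a set $B$ and a motion $\varphi$, let
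\[B_\varphi=\{x\in B:\varphi(x)\in B\}.\]
Given a finite set $B$ and a parameter $T$, a nonidentity motion $\varphi$ is \emph{popular} if $\abs{B_\varphi}\ge T$. Inverses of popular motions are popular. A parallelogram in $B$ is \emph{unpopular} if none of its motions is popular. A given pair is a side of at most $T$ unpopular parallelograms and a diagonal of at most $T$.

Suppose that $B$ has at least $\Delta\abs B$ unpopular parallelograms, where $\Delta$ is a positive integer. By repeatedly deleting points that lie in fewer than $\Delta$ of them, we reach a nonempty set $B'\subseteq B$, which we call a \emph{$\Delta$-core}, in which every point lies in at least $\Delta$ of them. For each $a\in B'$, fix $\Delta$ such parallelograms inside $B'$ containing $a$, and remove $a$ from each. The resulting $\Delta$ triples form the \emph{link} of $a$. Each point lies in at most $2T$ triples of the link. Each pair lies in at most $3$, since three points lie in at most three parallelograms.

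\subsubsection{Light sets}

A subset $Y$ of a finite set $Z$ \emph{generates} $Z$ if the points of $Z\setminus Y$ can be added to $Y$ one at a time, each having the form $x+y-z$ with $x,y,z$ already present. Let $\gen(Z)$ be the least size of a generating subset. Note that any three vertices of a parallelogram generate it. We call $B$ \emph{$r$-light} if $\abs Z\le r\gen(Z)$ for all $Z\subseteq B$.

\subsubsection{The two steps}

Let $p$ be an odd prime and $\nu$ a nonsquare in $\FF_p$. For $u,v\in\FF_p^2$, put $\langle u,v\rangle=u_1v_1-\nu u_2v_2$ and $Q(u)=\langle u,u\rangle$, so that $Q(u)\ne0$ for $u\ne0$. Let
\[\cP=\{(u,Q(u)):u\in\FF_p^2\}\subseteq\FF_p^3.\]

\begin{lemma}\label{lem:random}
Fix integers $k$ and $r\ge6$. For all large $p$, there is $A\subseteq\cP$ with $\abs A\ge\frac12p^{2-3/r}$ all of whose $k$-element subsets are $r$-light.
\end{lemma}

\begin{lemma}\label{lem:count32}
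Let $k$ be sufficiently large and $r=\lfloor k^{1/3}/50\rfloor$. Every $r$-light $k$-element set $B\subseteq\cP$ has $\diff(B)\ge q(k)-1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:32}]
Take $r$ as in Lemma \ref{lem:count32} and put $\eta=3/r$. By Bertrand's postulate, there is a prime $p$ with $2n\le p^{2-\eta}=O(n)$. The three lemmas give $g(n,k,q(k)-1)\le8p^3=O(n^{3/(2-\eta)})$. For large $k$, we have $\frac{3}{2-\eta}\le\frac32+\eta\le\frac32+200k^{-1/3}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:random}}

Include each point of $\cP$ in $A$ independently with probability $p^{-3/r}$. Then $\abs A\ge\frac12p^{2-3/r}$ with probability $1-o(1)$ as $p\to\infty$. Fix $y\ge1$ and $ry<z\le k$. At most $p^{2y}z^{3z}$ subsets of $\cP$ of size $z$ are generated by $y$ points, and each is contained in $A$ with probability $p^{-3z/r}\le p^{-3y}$. Summing over $y$ and $z$, the probability that $A$ contains any such set is $O_k(1/p)$. \qed

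\subsection{Proof of Lemma \ref{lem:count32}}

We first show that light sets have few unpopular parallelograms.

\begin{lemma}\label{lem:sample1}
Let $r\ge1$ and $T\ge r^2$ be integers. A nonempty $r$-light set $B$ has fewer than $600rT\abs B$ unpopular parallelograms.
\end{lemma}

\begin{proof}
Otherwise $B$ has a $\Delta$-core $B'$ with $\Delta=600rT$. Form $R\subseteq B'$ by including each point independently with probability $\rho=1/(20\sqrt T)$. Let $Z$ consist of $R$ and all $a\in B'$ whose link has a triple contained in $R$. Then $R$ generates $Z$.

In any link, at most $3\Delta T$ pairs of triples share one point, and at most $3\Delta$ share two. By Bonferroni's inequality, each $a\in B'$ belongs to $Z$ with probability at least
\[
\Delta\rho^3-3\Delta T\rho^5-3\Delta\rho^4-\tfrac12\Delta^2\rho^6\ge0.8\,\Delta\rho^3=1.2\,r\rho,
\]
where we used $T\rho^2=\frac1{400}$, $\rho\le\frac1{20}$, and $\Delta\rho^3\le0.075$. Thus $\mathbb E\abs Z>r\,\mathbb E\abs R$, and some outcome has $\abs Z>r\abs R\ge r\gen(Z)$. This contradicts lightness.
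\end{proof}

Next we record the geometry of $\cP$. Write points of $\FF_p^3$ as $(u,z)$, and call a plane \emph{vertical} if its equation does not involve $z$.

\begin{lemma}\label{lem:geometry}
The following statements hold.
\begin{enumerate}[(i)]
\item No three points of $\cP$ are collinear. In particular, $\cP$ has no $3$-term progression, and two distinct planes share at most two points of $\cP$.
\item If $\varphi$ is a nonidentity motion with $\cP_\varphi\ne\emptyset$, then $\cP_\varphi=\cP\cap\Pi_\varphi$ for the following plane $\Pi_\varphi$. For the translation by $(h,t)$, we have $h\neq0$, and $\Pi_\varphi$ is the vertical plane $2\langle u,h\rangle=t-Q(h)$. For the reflection $x\mapsto(h,t)-x$, it is the nonvertical plane $2z-2\langle u,h\rangle=t-Q(h)$.
\item Distinct reflections have distinct planes. For a translation $\varphi$ as in (ii), we have $\Pi_\varphi\ne\Pi_{\varphi^{-1}}$.
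\end{enumerate}
\end{lemma}

\begin{proof}
On a line with direction $(v,w)$, the equation $z=Q(u)$ is quadratic with leading coefficient $Q(v)\ne0$ if $v\ne0$, and has one solution if $v=0$. This proves (i). For (ii), expand $Q(u+h)=Q(u)+t$ and $Q(h-u)=t-Q(u)$. For (iii), the plane of a reflection determines $h$ and then $t$. The plane of the translation by $-(h,t)$ is $2\langle u,h\rangle=t+Q(h)$, and $Q(h)\ne0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count32}]
Asymptotic notation in this proof refers to $k\to\infty$. Define popularity using $T=\lceil k/(10^5r)\rceil$, and note that $T\ge r^2$. We distinguish two cases according to whether $B$ is mostly symmetric.

\medskip\noindent\emph{Case 1: every reflection $\psi$ has $\abs{B_\psi}\le0.9k$.}
Call a plane \emph{rich} if it contains at least $T$ points of $B$. The plane of a popular motion is rich. By Lemma \ref{lem:geometry}(i), any $M$ rich planes satisfy
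\begin{equation}\label{eq:rich}
MT\le\sum_\Pi\abs{B\cap\Pi}\le k+M^2.
\end{equation}
This fails for $M=\lfloor2k/T\rfloor+1=O(k^{1/3})$, so the number of rich planes is $O(k^{1/3})$.

Let $s_1,s_2,\dots$ be the sizes of the sets $B_\psi$ for the popular reflections $\psi$. List the rich vertical planes so that their numbers of points of $B$ are $l_1\ge l_2\ge\cdots$, and put $L=\sum_i l_i$. All these planes are distinct, so \eqref{eq:rich} gives $\sum_is_i+L\le k+o(k)$. We mark the following pairs of points of $B$.
\begin{enumerate}[(a)]
\item Two adjacent sides of each unpopular parallelogram. By Lemma \ref{lem:sample1}, there are at most $1200rTk=0.012k^2+o(k^2)$ of these.
\item Two adjacent sides of each parallelogram whose reflection is popular. There are at most $\sum_i2\binom{s_i/2}{2}\le\frac14\sum_is_i^2$ of these.
\item Each pair $\{x,\varphi(x)\}$ where $\varphi$ is a popular translation. The projection of $\varphi(x)$ to $\FF_p^2$ lies on the line under the rich plane $\Pi_{\varphi^{-1}}$, and differs from the projection of $x$ by a vector orthogonal to that line. No nonzero vector is orthogonal to itself, so $x$ and this plane determine $\varphi(x)$. Hence there are $O(k^{4/3})$ of these pairs.
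\item Each pair contained in a rich vertical plane other than the first. There are at most $\frac12\sum_{i\ge2}l_i^2\le\frac12l_1(L-l_1)\le L^2/8$ of these.
\end{enumerate}

Of any two opposite sides of a parallelogram in $B$, at least one is marked. Indeed, a parallelogram not covered by (a) or (b) has the form $\{x,y,\varphi(x),\varphi(y)\}$ for a popular translation $\varphi$. The sides $\{x,\varphi(x)\}$ and $\{y,\varphi(y)\}$ are marked by (c). The other two sides lie in the distinct rich vertical planes $\Pi_\varphi$ and $\Pi_{\varphi^{-1}}$, so one of them is marked by (d).

Since $B$ has no $3$-term progression, the unmarked pairs have distinct differences. Also, $\frac14\sum_is_i^2+\frac18L^2\le\frac{0.9k}{4}(\sum_is_i+L)\le0.225k^2+o(k^2)$. Therefore
\[\diff(B)\ge(0.5-0.012-0.225-o(1))k^2>q(k).\]

\medskip\noindent\emph{Case 2: some reflection $\psi$ has $\abs{B_\psi}>0.9k$.}
Put $S=B_\psi$, $s=\abs S$, and $w=k-s$. As $B$ has no $3$-term progression, $\psi$ fixes no point of $S$, so $s$ is even.

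Consider a parallelogram in $B$ with at least three vertices in $S$. Those vertices lie on $\Pi_\psi$ and on the plane of the parallelogram's own reflection. By Lemma \ref{lem:geometry}, that reflection is $\psi$, and so the fourth vertex is also in $S$. This has two consequences.

First, within $S$ each of the $s/2$ pairs $\{x,\psi(x)\}$ has a difference of its own, and every other pair shares its difference only with its image under $\psi$. Hence
\[\diff(S)=\frac s2+\frac12\left(\binom s2-\frac s2\right)=\frac{s^2}4.\]
Second, none of the $ws$ pairs $\{z,x\}$ with $z\in B\setminus S$ and $x\in S$ has a difference that occurs in $S$.

Suppose two such pairs $\{z,x\}$ and $\{z',x'\}$ have the same difference. Then $z\ne z'$ and $x'=\varphi(x)$, where $\varphi$ is the translation or the reflection taking $z$ to $z'$. As $z\notin S$, we have $\varphi\ne\psi$, so $\Pi_\varphi\ne\Pi_\psi$. Thus there are at most two choices of $x$ for each of the two motions $\varphi$. There are therefore at most $4\binom w2$ such coincidences, and
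\[\diff(B)\ge\frac{s^2}{4}+ws-2w(w-1).\]
If $w=0$, then $k$ is even and this is $q(k)-1$. If $w\ge1$, the right-hand side equals
\[\frac{(k+1)^2}{4}-1+\frac{(w-1)(2s-9w-3)}{4},\]
which is at least $q(k)-1$ because $s>0.9k$ and $w<0.1k$.
\end{proof}

\section{Proof of Theorem \ref{thm:43}: An upper bound of order \texorpdfstring{$n^{4/3}$}{}} \label{sec:43}

Random thinning loses a power of $n$, which we cannot afford here. Instead we use all the points of a generic hypersurface of degree $D$ in four dimensions. B\'ezout's theorem is useful only if $D^4$ is much smaller than $k$, and we can prove lightness only for sets of size up to about $D^2$. So we must detect an excess of unpopular parallelograms inside a subset of size much smaller than $\sqrt k$.

\subsection{The two steps}

Throughout this section, $r=1024$ and $\gamma=10^{-5}$. For a set $B$ of size $k$, popularity is defined using $T=k^{1-\gamma}$.

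\begin{lemma}\label{lem:generic}
Let $D\ge51$, and let $f$ be a polynomial of degree $D$ in four variables whose $\binom{D+4}{4}$ complex coefficients are algebraically independent over $\QQ$. Let $V\subseteq\CC^4$ be its zero set.
\begin{enumerate}[(i)]
\item Every $Z\subseteq V$ with $\abs Z<D^2/8$ satisfies $\abs Z\le r\gen(Z)$.
\item Any three distinct nonidentity motions satisfy $\abs{V_{\varphi_1}\cap V_{\varphi_2}\cap V_{\varphi_3}}\le D^4$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:count43}
Let $k$ be sufficiently large, and let $B\subseteq\CC^4$ be a $k$-element set with the following properties.
\begin{enumerate}[(i)]
\item Every $Z\subseteq B$ with $\abs Z\le\frac1{10}k^{1/2-6\gamma}$ satisfies $\abs Z\le r\gen(Z)$.
\item Any three distinct nonidentity motions satisfy $\abs{B_{\varphi_1}\cap B_{\varphi_2}\cap B_{\varphi_3}}\le k^{1-12\gamma}$.
\end{enumerate}
Then $\diff(B)\ge\frac{k^2}{4}-O(k^{2-\gamma})$, with an absolute implied constant.
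\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:43}]
Put $D=\lfloor k^{1/4-3\gamma}\rfloor$ and $\ell=\frac{k^2}{4}-k^{2-10^{-6}}$. Call a polynomial of degree at most $D$ in four variables over an algebraically closed field \emph{good} if every set $B$ of $k$ of its zeros has $\diff(B)\ge\ell$. For large $k$, the two lemmas show that a complex polynomial with algebraically independent coefficients is good.

Goodness is a first-order condition on the coefficients. By quantifier elimination, the good complex coefficient vectors form a constructible set defined over $\QQ$. This set contains a generic point, so there is a nonzero integer polynomial $\Theta$ in the coefficients such that $\Theta(f)\ne0$ implies that $f$ is good. This implication is a first-order sentence that holds in $\CC$. By the Lefschetz principle, it holds in $\overline{\FF}_p$ for all sufficiently large $p$.

Choose $f$ uniformly among the polynomials of degree at most $D$ over $\FF_p$. Then $\Theta(f)\ne0$ with probability $1-O_k(1/p)$. The values of $f$ on $\FF_p^4$ are uniform and pairwise independent, so by Chebyshev's inequality $f$ has at least $p^3/2$ zeros there with probability $1-o(1)$. Fix $f$ with both properties, where $2n\le p^3=O(n)$. Applying Lemma \ref{lem:lift} to its zero set gives $g(n,k,\ell)\le(2p)^4=O(n^{4/3})$.
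\end{proof}

\subsection{Proof of Lemma \ref{lem:generic}}

For $W\subseteq\CC^4$, let $H_j(W)$ be the dimension of the space of functions on $W$ given by polynomials of degree at most $j$. Let $K$ be the field generated over $\QQ$ by the coefficients of $f$.

\begin{claim}\label{claim:trdeg}
Let $W\subseteq V$ be a Zariski closed set whose ideal is generated by polynomials over a subfield $L\subseteq\CC$ of finite transcendence degree. Then
\[H_D(W)+\trdeg_K KL\le\trdeg_\QQ L.\]
\end{claim}

\begin{proof}
Put $E=\binom{D+4}4$. The polynomials of degree at most $D$ vanishing on $W$ form a space of dimension $E-H_D(W)$ with a basis defined over $L$. This space contains $f$, so $\trdeg_LKL\le E-H_D(W)$. On the other hand, $E+\trdeg_KKL=\trdeg_\QQ KL=\trdeg_\QQ L+\trdeg_LKL$.
\end{proof}

\begin{claim}\label{claim:curve}
Every irreducible curve $\Gamma\subseteq V$ has $H_D(\Gamma)\ge D^2/8$.
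\end{claim}

\begin{proof}
We may assume that $x_1$ is nonconstant on $\Gamma$. For $i=2,3,4$, let $P_i(x_1,x_i)$ be an irreducible polynomial vanishing on $\Gamma$, scaled so that one coefficient is $1$. Let $e$ be the largest of their degrees. Each $P_i$ involves $x_i$, so the common zero set of $P_2,P_3,P_4$ has finitely many points above each value of $x_1$. Thus $\Gamma$ is one of its components, and is defined over the algebraic closure of the field generated by the coefficients of the $P_i$. Claim \ref{claim:trdeg} gives $H_D(\Gamma)\le\frac32e(e+3)$.

Choose $i$ with $\deg P_i=e$. A polynomial in $x_1,x_i$ vanishes on $\Gamma$ only if $P_i$ divides it. If $e>D$, this gives $H_D(\Gamma)\ge\binom{D+2}2$, and we are done. Otherwise it gives
\[H_D(\Gamma)\ge\binom{D+2}{2}-\binom{D-e+2}{2}=\frac{e(2D-e+3)}{2}.\]
Comparing the two bounds yields $e\ge(D-3)/2$. Hence $H_D(\Gamma)\ge eD/2\ge D^2/8$.
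\end{proof}

The next claim combines an interpolation bound of the kind proved in \cite{CP} with a comparison of Hilbert functions of the kind used in \cite{NW}. We prove it from a standard fact about complete intersections, due to Wiebe (see \cite[Section 2.3]{BH}). If $w$ is an isolated common zero of polynomials $g_1,\dots,g_4$ in $y=(y_1,\dots,y_4)$, and $g_i=\sum_ja_{ij}(y)(y_j-w_j)$ for polynomials $a_{ij}$, then $\det(a_{ij})$ does not belong to the ideal $(g_1,\dots,g_4)$ in the local ring at $w$.

\begin{claim}\label{claim:interp}
Let $Z\subseteq\CC^4$ be finite, and suppose that the polynomials of degree at most $D$ vanishing on $Z$ have finitely many common zeros. Then $\abs Z\le256H_D(Z)$.
\end{claim}

\begin{proof}
Choose four of these polynomials $g_1,\dots,g_4$ in turn, each not vanishing identically on any positive-dimensional component of the zero set of the earlier ones. They have finitely many common zeros. Write
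\[g_i(y)-g_i(x)=\sum_ja_{ij}(x,y)(y_j-x_j)\]
with $\deg a_{ij}\le D-1$, and put $J(x,y)=\det(a_{ij}(x,y))$.

Let $w\in Z$. By Cramer's rule, $(y_j-w_j)J(w,y)\in(g_1,\dots,g_4)$ for every $j$. So $J(w,y)$ belongs to this ideal in the local ring at every point other than $w$. By the fact above, it does not belong to it in the local ring at $w$. Consequently the polynomials $J(w,y)$ for $w\in Z$ are linearly independent. Since $J$ has degree at most $4D$ in $x$, the evaluations at the points of $Z$ are linearly independent on polynomials of degree at most $4D$. That is, $H_{4D}(Z)=\abs Z$.

Fix a monomial order refining degree. Call a monomial \emph{standard} if it is not the leading monomial of a polynomial vanishing on $Z$. Divisors of standard monomials are standard, and exactly $H_j(Z)$ standard monomials have degree at most $j$. Replacing each exponent $\alpha_i$ by $\lfloor\alpha_i/4\rfloor$ maps the standard monomials of degree at most $4D$ to those of degree at most $D$, with fibers of size at most $4^4$. So $H_{4D}(Z)\le256H_D(Z)$.
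\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:generic}]
For (i), let $W$ be the common zero set of the polynomials of degree at most $D$ vanishing on $Z$. One of these is $f$, so $W\subseteq V$. Since $H_D(W)=H_D(Z)\le\abs Z<D^2/8$, Claim \ref{claim:curve} shows that $W$ contains no curve, so $W$ is finite. The field generated by the coordinates of $Z$ has transcendence degree at most $4\gen(Z)$. Claims \ref{claim:interp} and \ref{claim:trdeg} now give $\abs Z\le256H_D(Z)\le1024\gen(Z)$.

For (ii), let $\varphi_0$ be the identity. The set $X$ in question is cut out by the four polynomials $f\circ\varphi_i$ of degree $D$, so by B\'ezout's inequality it suffices to prove that $X$ is finite. Suppose it is not. Then some coordinate takes uncountably many values on $X$. Let $K'$ be obtained from $K$ by adjoining the $12$ coordinates of $\varphi_1(0),\varphi_2(0),\varphi_3(0)$. We can choose $x^{(1)},\dots,x^{(13)}\in X$ so that each has a coordinate transcendental over the field generated by $K'$ and the earlier points.

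The $52$ points $\varphi_i(x^{(j)})$ are distinct, since any equality between two of them would put the coordinates of some $x^{(j)}$ in that earlier field. Let $Z\subseteq V$ be the set of these points, and let $L$ be the field generated by their coordinates. As $D\ge51$, we have $H_D(Z)=52$. Moreover, $\trdeg_KKL\ge13$ and $\trdeg_\QQ L\le4\cdot13+12=64$. Claim \ref{claim:trdeg} then gives $65\le64$, a contradiction.
\end{proof}

\subsection{Unpopular parallelograms}

In this subsection and the next, asymptotic notation refers to $k\to\infty$. The proof of Lemma \ref{lem:sample1} generated a point from three sampled points. To work with a sample of size much smaller than $\sqrt k$, we now use two sampled points to join the other two vertices of a parallelogram, and look for large connected components.

\begin{lemma}\label{lem:sample2}
If $k$ is sufficiently large and $B$ is a $k$-element set satisfying condition (i) of Lemma \ref{lem:count43}, then $B$ has $O(k^{2-\gamma})$ unpopular parallelograms.
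\end{lemma}

\begin{proof}
Put $\Delta=\lceil12rT\rceil$, and suppose for contradiction that there are at least $\Delta k$ unpopular parallelograms. Let $B'$ be a $\Delta$-core. Form $R\subseteq B'$ by including each point independently with probability $\rho=k^{-1/2-7\gamma}$, and note that $T\rho^2=k^{-15\gamma}$. Join two points of $B'$ if they form a parallelogram together with two points of $R$. Let $Y$ be the set of points of degree at least $2r$ in this graph.

We claim that each $a\in B'$ belongs to $Y$ with probability at least $k^{-1/3}$. Call a point a \emph{hub} if it lies in more than $1/(4\rho)$ triples of the link of $a$. There are at most $12\Delta\rho$ hubs, so at most $3\binom{12\Delta\rho}{2}=o(\Delta)$ triples contain two or more hubs. Discard these, leaving at least $6rT$ triples. In each remaining triple, designate one point as the \emph{target}, choosing the hub if there is one. Call the other two points its \emph{base}. If the base is contained in $R$, then $a$ is joined to the target.

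Each point is the target of at most $2T$ triples. We can therefore greedily form $2r$ groups, each of between $T$ and $3T$ triples, such that different groups have no target in common. In a given group, the distinct bases form a graph with $e$ edges, where $T/3\le e\le3T$, and with maximum degree at most $1/(4\rho)$. By Bonferroni's inequality, one of these bases is contained in $R$ with probability at least
\[e\rho^2-\frac{e}{4\rho}\rho^3-\frac12e^2\rho^4\ge\frac12e\rho^2\ge\frac16k^{-15\gamma}.\]
These $2r$ events are increasing, so by Harris's inequality they all occur with probability at least $(k^{-15\gamma}/6)^{2r}$. In that case $a\in Y$. Since $30r\gamma=0.3072<\frac13$, the claim follows.

By the Chernoff bound, $\abs R>2k\rho$ with probability at most $e^{-k\rho/3}$. Hence
\[\mathbb E\bigl[\abs Y\mathbf 1_{\abs R\le2k\rho}-2r\abs R\bigr]\ge\abs{B'}\bigl(k^{-1/3}-e^{-k\rho/3}-2r\rho\bigr)>0.\]
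Fix an outcome with $\abs R\le2k\rho$ and $\abs Y>2r\abs R$. Choose $2r\abs R+1$ points of $Y$, and $2r$ edges at each of them. Let $Z_0$ be the vertex set of the graph formed by these edges, and put $Z=R\cup Z_0$. Each component of this graph has more than $2r$ vertices, and $Z$ is generated by $R$ together with one vertex from each component. Since $\abs{Z_0}>2r\abs R$, we get
\[r\gen(Z)\le r\abs R+\tfrac12\abs{Z_0}<\abs{Z_0}\le\abs Z.\]
But $\abs Z=O(k\rho)=O(k^{1/2-7\gamma})$, so this contradicts condition (i).
\end{proof}

\subsection{Proof of Lemma \ref{lem:count43}}

We first show that there are fewer than $M=\lceil3k^\gamma\rceil$ popular motions. Otherwise take $M$ of them, and let $m(x)$ be the number of these motions $\varphi$ with $x\in B_\varphi$. Using $m\le2+\binom m3$ and condition (ii), we get
\[3k\le MT\le\sum_{x\in B}m(x)\le2k+M^3k^{1-12\gamma}=2k+o(k),\]
which is impossible.

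It follows that $B$ has at most $kT+Mk=O(k^{2-\gamma})$ three-term progressions. Indeed, a point $b$ is the midpoint of at most $T$ progressions unless the reflection $z\mapsto2b-z$ is popular, and it is never the midpoint of more than $k$.

Form a graph on $B$ by joining $x$ to $\varphi(x)$ whenever $\varphi$ is popular and both points are in $B$. A \emph{word of length $j$} is a composition of $j$ popular motions. If the component of $x$ has at least four vertices, then $x\in B_{\psi_1}\cap B_{\psi_2}\cap B_{\psi_3}$ for three distinct nonidentity words $\psi_i$ of length at most $3$. By condition (ii), there are $O(M^9k^{1-12\gamma})=O(k^{1-3\gamma})$ such points $x$. Discard these components.

Also discard every remaining component that contains a fixed point of a nonidentity word of length at most $5$. A nonidentity motion has at most one fixed point, so this removes $O(M^5)$ points. Call the surviving components \emph{classes}. They have at most three points each, and together they contain $k-O(k^{1-\gamma})$ points.

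Choose a point $x_C$ in each class $C$. For each $x\in C$, choose a word $u_x$ of length at most $2$ with $u_x(x_C)=x$. If $\varphi$ is popular and $x,\varphi(x)\in C$, then $u_{\varphi(x)}^{-1}\varphi u_x$ is a word of length at most $5$ fixing $x_C$. It is therefore the identity, so
\begin{equation}\label{eq:equiv}
u_{\varphi(x)}=\varphi u_x.
\end{equation}
Order the classes arbitrarily. For classes $C<C'$, give the pair $\{x,y\}$ with $x\in C$ and $y\in C'$ the \emph{label} $u_x^{-1}u_y$. By \eqref{eq:equiv}, if a popular motion maps this pair to another pair in $B$, then the new pair joins the same two classes and has the same label.

\begin{claim}\label{claim:labels}
The pairs joining $C$ and $C'$ have at least $\frac12\abs C\abs{C'}$ distinct labels.
\end{claim}

\begin{proof}
The set of labels is a product $UU'$ of sets of motions with $\abs U=\abs C$ and $\abs{U'}=\abs{C'}$. If either size is at most $2$, the bound $\abs{UU'}\ge\max(\abs U,\abs{U'})$ suffices. So suppose both sizes are $3$. We must show that $\abs{UU'}\ge5$.

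Give translations the sign $+$ and reflections the sign $-$. If $X$ and $X'$ are nonempty sets of motions, each of constant sign, then $XX'$ corresponds to a sumset in the torsion-free group $\CC^4$, so $\abs{XX'}\ge\abs X+\abs{X'}-1$. This settles the case where both $U$ and $U'$ have constant sign. Otherwise, the parts of $U$ and $U'$ of majority sign give at least $3$ products of one sign. An element of minority sign in one set, together with the majority part of the other, gives at least $2$ products of the opposite sign.
\end{proof}

For each two classes, select one pair with each label. By Claim \ref{claim:labels}, we select at least $\frac{k^2}4-O(k^{2-\gamma})$ pairs in total.

Suppose two selected pairs $\{x,y\}$ and $\{x',y'\}$ are opposite sides of a parallelogram, with $x-y=x'-y'$. The translation by $x-y$ is not popular, since $x$ and $y$ lie in different classes. The translation by $x'-x$ and the reflection $z\mapsto x+y'-z$ each map the first pair to the second. So neither is popular, as otherwise we would have selected two pairs with the same classes and label. The parallelogram is therefore unpopular.

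Thus every coincidence between the differences of selected pairs comes from an unpopular parallelogram or a $3$-term progression, and each of these accounts for at most two coincidences. By Lemma \ref{lem:sample2} and the bound on progressions, there are $O(k^{2-\gamma})$ coincidences. Hence $\diff(B)\ge\frac{k^2}{4}-O(k^{2-\gamma})$. \qed

\section{Discussion of consequences}\label{sec:disc}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
If $C$ is large enough, then Theorem \ref{thm:32} applies to $k$, and $\frac32+200k^{-1/3}<c$. So $g(n,k,\ell)=o(n^c)$ for all $\ell\le q(k)-1$. By \eqref{eq:low2}, we have $g(n,k,q(k))=\Omega(n^c)$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:order} and \ref{cor:Sk}]
Corollary \ref{cor:order} follows from \eqref{eq:low43}, Theorem \ref{thm:43}, and monotonicity in $\ell$. Its interval contains an integer when $k$ is large, so $\frac43\in S_k$. The exponent is $2$ for $q(k)\le\ell\le\binom k2$ by \eqref{eq:low2}, and at most $\frac32+200k^{-1/3}$ for $\ell\le q(k)-1$ by Theorem \ref{thm:32}.
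\end{proof}

\begin{remark}\label{rmk:fps}
The case $r=3$ of \cite[Theorem 1.4]{FPS} (in the arXiv numbering), which is quoted in \cite{Das1,Das2}, asserts that $g(n,k,\ell)=\Omega(n^{3/2-9/k})$ for $6\mid k$ and some $\ell=(\frac29+o(1))k^2$. Since $\frac29<\frac14$, Theorem \ref{thm:43} shows that this is false for large $k$.

The proof there contains an overcount. It finds points $v_{j,i}$ for which a difference $v_{j,i}-v_{j,i'}$ may be independent of $j$, and counts one repetition for every \emph{pair} of indices $j$. However, $m$ occurrences of one difference give only $m-1$ repetitions, not $\binom m2$. The bounds \eqref{eq:low2} and \eqref{eq:low43} do not depend on that argument.
\end{remark}

\begin{remark}\label{rmk:open}
For $\frac{k^2}{4}-k^{2-10^{-6}}<\ell\le q(k)-1$, we know only that the exponent lies between $\frac43$ and $\frac32+200k^{-1/3}$.

At the top of this interval, the problem involves three-dimensional Hilbert cubes $\{a+\epsilon_1h_1+\epsilon_2h_2+\epsilon_3h_3:\epsilon_i\in\{0,1\}\}$. For even $k$, a set of $k/2$ pairs with a common sum has at most $k^2/4$ differences, and it has strictly fewer if four of the pairs form a cube. So a construction for $\ell=k^2/4$ must avoid all cubes whose center is the midpoint of $k/2$ pairs.

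To our knowledge, the largest known cube-free subsets of $\{1,\dots,N\}$ have size of order $N^{2/3}$ \cite{KKM,CT}, which corresponds to the exponent $\frac32$. The upper bound $O(N^{3/4})$ for such sets corresponds to the exponent $\frac43$. Menezes \cite{Men} recently closed the analogous gap for hypergraphs, but we do not know a counterpart of his construction in the integers. It would be interesting to determine the exponent of $g(n,k,q(k)-1)$, and whether it depends on the parity of $k$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BBK} P. Blagojevi\'c, B. Bukh, and R. Karasev, \emph{Tur\'an numbers for $K_{s,t}$-free graphs: topological obstructions and algebraic constructions}, Israel J. Math. 197 (2013).
\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, Cambridge University Press, 1993.
\bibitem{Buk} B. Bukh, \emph{Random algebraic construction of extremal graphs}, Bull. London Math. Soc. 47 (2015).
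\bibitem{CP} M. Chardin and P. Philippon, \emph{R\'egularit\'e et interpolation}, J. Algebraic Geom. 8 (1999).
\bibitem{CT} J. Cilleruelo and R. Tesoro, \emph{On sets free of sumsets with summands of prescribed size}, arXiv:1504.00137.
\bibitem{CFLS} D. Conlon, J. Fox, C. Lee, and B. Sudakov, \emph{The Erd\H{o}s--Gy\'arf\'as problem on generalized Ramsey numbers}, Proc. London Math. Soc. 110 (2015).
\bibitem{Das1} S. Das, \emph{Bounds for the local properties problem for difference sets}, Discrete Analysis 2025:10; arXiv:2310.13999.
\bibitem{Das2} S. Das, \emph{Exponents in the local properties problem for difference sets have a gap at 2}, arXiv:2501.11148.
\bibitem{EG} P. Erd\H{o}s and A. Gy\'arf\'as, \emph{A variant of the classical Ramsey problem}, Combinatorica 17 (1997).
\bibitem{FLS} S. Fish, B. Lund, and A. Sheffer, \emph{A construction for difference sets with local properties}, arXiv:1812.07651.
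\bibitem{FPS} S. Fish, C. Pohoata, and A. Sheffer, \emph{Local properties via color energy graphs and forbidden configurations}, arXiv:1810.09019.
\bibitem{KKM} N. Katz, E. Krop, and M. Maggioni, \emph{Remarks on the box problem}, Math. Res. Lett. 9 (2002).
\bibitem{Li} A. Li, \emph{Progress on local properties problems of difference sets}, arXiv:2201.00547.
\bibitem{Men} D. Menezes, \emph{The three-dimensional Erd\H{o}s box problem has exponent $11/4$}, arXiv:2609.22381.
\bibitem{NW} Z. Nie and A. Y. Wang, \emph{Hilbert functions and the finite degree Zariski closure in finite field combinatorial geometry}, arXiv:1402.3018.
\bibitem{PS} C. Pohoata and A. Sheffer, \emph{Local properties in colored graphs, distinct distances, and difference sets}, arXiv:1807.00201.
\bibitem{Tao} T. Tao, \emph{Planar point sets with forbidden 4-point patterns and few distinct distances}, arXiv:2409.01343.
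\end{thebibliography}

\end{document}
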